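\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\la}{\lambda}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Res}{\mathrm{Res}}
\begin{document}

\begin{center}
{\Large\bf Charge formula in the Archimedean Hecke algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove an Archimedean counterpart of the Kato--Lusztig and Lascoux--Sch\"utzenberger formulas for $GL(n)$. The $\mathfrak{gl}_n$-Whittaker function is shown to be the spherical transform of an explicit positive function. This function is Givental's integral at fixed weight, with one new factor, a power of a Krylov determinant, in the role of the charge of a tableau. The formula holds over $\RR$, $\CC$ and the quaternions, and more generally for the hyperbolic Sutherland model at every positive coupling. A dual formula expresses Heckman--Opdam functions, multiplied by the adjoint $L$-factor, as positive mixtures of Whittaker functions. We deduce positive integral formulas for the universal Baxter operators attached to the Rankin--Selberg, Bump--Friedberg and adjoint $L$-factors. Finally we prove a product formula with a positive kernel for Sutherland wave functions, for any number of particles and couplings $k_1$, $k_2$, $k_1+k_2$ with arbitrary $k_1,k_2>0$.
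\end{abstract}

\section{Introduction}

The spherical Hecke algebra of $GL(n,\mathbb{Q}_p)$ has a distinguished basis whose Satake transforms are the Schur polynomials, that is, the normalized values of the unramified Whittaker function. By the theorem of Lusztig and Kato \cite{Lu}, \cite{Ka}, the values of these basis elements on double cosets are Kostka--Foulkes polynomials. Lascoux and Sch\"utzenberger \cite{LS} wrote these polynomials as sums over tableaux weighted by charge. This basis is what allows one to write down the Hecke operators whose eigenvalues are given local $L$-factors, the basic functions (see e.g.\ \cite{Li}).

Gerasimov, Lebedev and Oblezin \cite{GLO} developed the Archimedean side of this analogy. There Givental's integral \cite{Gi} takes the place of the sum over tableaux. They showed that the Baxter operator of the Toda chain comes from a Gaussian element of the Hecke algebra of $GL(n,\RR)$, whose eigenvalue is the standard $L$-factor. They raised the question of Baxter operators for other representations of the dual group, and observed that their operator also acts in the Sutherland model at one value of the coupling. Standard representations of classical groups were treated in \cite{GL}. For general representations the known constructions are spectral \cite{Luo}, \cite{Ge} and lead to oscillatory integrals. To our knowledge, no Archimedean version of the charge formula has been available.

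In this paper we find one. We write down the element of the Hecke algebra whose eigenvalue is the value $\psi_\la(x)$ of the Whittaker function. It is a positive integral over Givental patterns of shape $x$ and fixed weight. The ground field enters only as the exponent $k=1/2,1,2$ of a single determinant, and the formula remains true for all $k>0$ when spherical functions are replaced by Heckman--Opdam functions. At $k=0$ it reduces to Givental's formula.

As a result, every Whittaker integral representing an $L$-factor becomes a formula for the corresponding universal Baxter operator. We carry this out for the Rankin--Selberg, Bump--Friedberg and adjoint $L$-factors. We also obtain a positive kernel connecting the Sutherland models with any two couplings.

Our last result concerns products of wave functions. It is a long-standing conjecture that $F^k_\la(a)F^k_\la(b)$ is a positive mixture of the Heckman--Opdam functions $F^k_\la(c)$ for all $k>0$ (see \cite{Ro} for the rational case and \cite{GM}). We do not prove this conjecture. We prove a positive product formula in which the couplings of the two factors add up and each function carries its adjoint Gamma factor. It holds in all ranks and for all positive couplings. In rank one, a product formula with this normalization and equal couplings is due to Halln\"as and Ruijsenaars \cite{HR}. For Whittaker functions see \cite{Ch}.

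Several ingredients come from earlier work. Charge was identified with the energy of affine crystals by Nakayashiki and Yamada \cite{NY}. Subtraction-free rational versions of energy and cocharge were studied in \cite{Ki}, \cite{LP}, \cite{BFPS}, and our determinant has the same product structure. Powers of the Krylov determinant appear in the mirabolic reduction to the Calogero--Moser system \cite{FiG}. Our induction follows the pattern of Anderson's proof of the Selberg integral \cite{An}. Its new part is a change of variables for periodic difference operators. To pass from these operators to patterns we use the geometric RSK correspondence in the form given in \cite{OSZ}. The product formula was suggested by the gluing of positive configurations of flags in \cite{FG}, \cite{GS}, although our proof does not use that theory.

The paper is organized as follows. Section 2 fixes the notation and states the charge formula, Theorem \ref{main}. Section 3 constructs the change of variables, and Section 4 completes the proof. Section 5 contains the dual formula and the Baxter operators. Section 6 proves the product formula.

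\section{Whittaker functions and spherical functions}

\subsection{Two integral representations}

For a vector or an array $x$ we write $|x|$ for the sum of its entries, and we put $\fa=\{x\in\RR^n:|x|=0\}$. Each hyperplane $|x|=\mathrm{const}$ carries the measure $dx_1\cdots dx_{n-1}$.

A pattern is a real array $z=(z_{ij})_{1\le j\le i\le n}$. Its shape is $x=(z_{n1},\dots,z_{nn})$. Its weight and potential are
$$
\wt(z)_i=\sum_jz_{ij}-\sum_jz_{i-1,j},\qquad
\CE(z)=\sum_{1\le j\le i<n}\big(e^{z_{ij}-z_{i+1,j}}+e^{z_{i+1,j+1}-z_{ij}}\big).
$$
The Whittaker function is Givental's integral over the patterns of shape $x$,
\begin{equation}\label{giv}
\psi_\la(x)=\int e^{\langle\la,\wt(z)\rangle-\CE(z)}\,dz,\qquad dz=\prod_{j\le i<n}dz_{ij},\quad\la\in\CC^n.
\end{equation}
In the notation of \cite{GLO} it is $\Psi^{\mathfrak{gl}_n}_{\imath\la}(-x)$.

For $k>0$ let $F^k_\la(a)$, $a\in\RR^n$, be the Heckman--Opdam function of $\mathfrak{gl}_n$, normalized by $F^k_\la(0)=1$. For $k=1/2,1,2$ it is the spherical function of $GL(n)$ over $\RR$, $\CC$ or the quaternions, the numbers $e^{a_j}$ being the eigenvalues of $gg^*$. It is symmetric in $a$ and in $\la$, and by \cite{Op}, \cite{Sch}
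$$
F^k_\la(-a)=F^k_{-\la}(a),\qquad |F^k_\la(a)|\le F^k_{\mathrm{Re}\,\la}(a)\le e^{\|\mathrm{Re}\,\la\|\,\|a\|}.
$$
With $A_j=e^{a_j}$ put
$$
\Delta=\prod_{i<j}|A_i-A_j|,\qquad \Pi=\prod_jA_j,\qquad
\delta(a)=\frac{\Delta^2}{\Pi^{n-1}}=\prod_{i<j}4\sinh^2\frac{a_i-a_j}2 .
$$
A prime will mark the same objects in $n-1$ variables, and $\Res=\prod_{i,j}|A_i-A'_j|$. For $n=1$ we have $F^k_\la(a)=e^{\la a}$. For $A_1>\dots>A_n$ and $\la'=(\la_1,\dots,\la_{n-1})$ one has the recursion (\cite{Sa}, \cite{BG}, see also \cite{CK})
\begin{equation}\label{rec}
F^k_\la(a)=\frac{\Gamma(nk)}{\Gamma(k)^n}\,\frac{\Pi^{\la_n+k(n-1)/2}}{\Delta^{2k-1}}
\int\limits_{A_j>A'_j>A_{j+1}}F^k_{\la'}(a')\,(\Pi')^{-\la_n-kn/2}\,\Delta'\,\Res^{k-1}\,dA'.
\end{equation}

We shall also use two Plancherel theorems. Set
$$
\Gamma_k(\la)=\prod_{i\ne j}\Gamma(k+\la_i-\la_j).
$$
Up to a positive constant, $f\mapsto\int_\fa f(x)\psi_\la(x)\,dx$ is a unitary map from $L^2(\fa)$ onto the symmetric functions in $L^2(\imath\fa,\,d\la/\Gamma_0)$ \cite{STS}, \cite{W}. Likewise $f\mapsto\int_\fa f(a)F^k_\la(a)\delta(a)^k\,da$ is, up to a positive constant, a unitary map between the symmetric functions in $L^2(\fa,\delta^kda)$ and in $L^2(\imath\fa,\,\Gamma_k\,d\la/\Gamma_0)$ \cite{Op}.

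\subsection{Charge and Kostka functions}

Let $v=(0,\dots,0,1)^t\in\RR^n$. For $M\in GL(n,\RR)$ put
\begin{equation}\label{kry}
D(M)=\big|\det(v,Mv,\dots,M^{n-1}v)\big|,\qquad \ch(M)=\frac{D(M)}{|\det M|^{(n-1)/2}} .
\end{equation}
The function $\ch$ does not change if $M$ is inverted or multiplied by a scalar. Moreover
\begin{equation}\label{conj}
\ch(sMs^{-1})=|\det s|\,\ch(M)\qquad\text{if } sv=\pm v .
\end{equation}

For a pattern $z$ let $H(z)$ be the upper triangular matrix whose minor with rows $1,\dots,r$ and columns $i-r+1,\dots,i$ equals $e^{z_{i1}+\dots+z_{ir}}$ for all $r\le i\le n$. These conditions determine the entries one after another.

\begin{de}
The charge of a pattern is $\ch(z)=\ch(H(z))$. For $|x|=|a|$ the Kostka function is
\begin{equation}\label{kostka}
\CK_k(x,a)=\int e^{-\CE(z)}\,\ch(z)^{-k}\prod_{j<i<n}dz_{ij},
\end{equation}
where the integral is over the patterns of shape $x$ and weight $a$.
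\end{de}

\begin{te}\label{main}
Let $n\ge1$ and $k>0$. The function $\CK_k(x,a)$ is positive, continuous and symmetric in $a$. For fixed $x$ it decreases in $a$ faster than any exponential. For all $x\in\RR^n$ and $\la\in\CC^n$,
\begin{equation}\label{charge}
\psi_\la(x)=\frac1{C_k}\int_{|a|=|x|}\CK_k(x,a)\,F^k_\la(a)\,\delta(a)^k\,da,\qquad
C_k=\prod_{j=1}^n\frac{\Gamma(1+jk)}{\Gamma(1+k)} .
\end{equation}
\end{te}

For $n=2$ we have $\ch=e^{(x_1-x_2)/2}$, and (\ref{charge}) is a classical integral for the Macdonald function. For $n=3$,
$$
\ch(z)=e^{x_1-x_3}\big(1+e^{z_{11}-x_2}\big)\big(e^{x_2-z_{21}}+e^{z_{22}-z_{11}}\big).
$$
Replace each sum here by its largest term. On the Gelfand--Zetlin patterns of weight $(1,1,1)$, $\log\ch$ then takes the value $3$ for shape $(3,0,0)$, the values $1$ and $2$ for shape $(2,1,0)$, and the value $0$ for shape $(1,1,1)$. These are the exponents of the Kostka--Foulkes polynomials $t^3$, $t+t^2$ and $1$. Thus (\ref{charge}) is parallel to the expansion of a Schur polynomial in Hall--Littlewood polynomials, with $e^{-k}$ in place of $t$.

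\section{Periodic difference operators}

\subsection{Positive operators}

Fix a period $m\ge1$. Let $S$ be the shift $(Sy)(i)=y(i+1)$ of real sequences on $\mathbb Z$. Denote by $\mathcal D_n$ the set of operators
$$
(\CL y)(i)=y(i+n)+\sum_{l=0}^{n-1}\ell_{il}\,y(i+l),\qquad \ell_{i+m,l}=\ell_{il},\quad \ell_{i0}\neq0,
$$
and by $d\CL$ the Lebesgue measure in the $mn$ coefficients. We write $\CL_i$ for the linear form $y\mapsto(\CL y)(i)$.

On $\ker\CL$ we use the coordinates $y(0),\dots,y(n-1)$. The monodromy $g$ is the matrix of $S^m$ on $\ker\CL$, and we put $D=D(g)$, $\ch=\ch(g)$. Let $[\CL]$ be the block of the infinite matrix of $\CL$ with rows and columns $0,\dots,m-1$. Since the matrices are upper triangular, $[\,\cdot\,]$ is multiplicative under composition.

Let $w=(w_{ij})$, $0\le i<m$, $1\le j\le n$, be an array of positive numbers. Extend its columns $w_j$ periodically and put
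$$
\CL(w)=(S-w_n)\cdots(S-w_1),\qquad A_j=\prod_{i=0}^{m-1}w_{ij}.
$$
Then $\ell_{il}$ has the sign $(-1)^{n-l}$, and
\begin{equation}\label{coef}
|\ell_{i0}|=\prod_jw_{ij},\qquad -\sum_{i=0}^{m-1}\ell_{i,n-1}=|w|.
\end{equation}
Let $N$ be the matrix with ones just above the diagonal. For $y\in\ker\CL(w)$, the vector $Y$ with components $Y_j=(S-w_{j-1})\cdots(S-w_1)y$ satisfies $Y(i+1)=E_iY(i)$, where $E_i=\mathrm{diag}(w_{i1},\dots,w_{in})+N$. The passage from $(y(0),\dots,y(n-1))$ to $Y(0)$ is lower unitriangular, so it fixes $v$. Hence the eigenvalues of $g$ are $A_1,\dots,A_n$, and
\begin{equation}\label{bidiag}
\ch=\ch(E_{m-1}\cdots E_0).
\end{equation}
Let $\CP_n$ be the set of all operators $\CL(w)$, and let $\CP^\circ_n$ be the subset where the $A_j$ are distinct.

\begin{lem}\label{basic}
i) The set $\CP_n$ is closed in $\mathcal D_n$.

ii) For each $j<n$ there is a subtraction-free rational transformation of the columns $w_j,w_{j+1}$ that preserves $\CL(w)$ and exchanges $A_j$ with $A_{j+1}$.

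iii) The set $\CP_n^\circ$ is open and connected. For each strict ordering of the $A_j$, the map $w\mapsto\CL(w)$ is a diffeomorphism from the arrays with this ordering onto $\CP_n^\circ$, and
\begin{equation}\label{jac}
\frac{dw}{w}:=\prod_{i,j}\frac{dw_{ij}}{w_{ij}}=\frac{d\CL}{\Delta\,\Pi}.
\end{equation}
\end{lem}

\noindent{\it Proof}. i) If a sequence $\CL(w)$ converges in $\mathcal D_n$, then by (\ref{coef}) the entries of $w$ stay bounded and bounded away from zero.

ii) Take positive solutions of $(S-w_j)\alpha=0$ and $(S-w_{j+1})\beta=0$, and put
$$
y(i)=\alpha(i)\sum_{l=i}^{i+m-1}\frac{\beta(l)}{\alpha(l+1)}.
$$
Then $(S-w_j)y=(A_{j+1}/A_j-1)\beta$ and $y(i+m)=A_{j+1}y(i)$. So $(S-w_{j+1})(S-w_j)$ annihilates $y$. It therefore equals $(S-\tilde w_{j+1})(S-\tilde w_j)$ with $\tilde w_j=Sy/y$ and $\tilde w_{j+1}=w_jw_{j+1}/\tilde w_j$. (This is the geometric $R$-matrix, see \cite{LP}.)

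iii) The map is onto by ii). It is injective because $(S-w_j)\cdots(S-w_1)$ is determined by its kernel, which is spanned by the eigenvectors of $g$ with eigenvalues $A_1,\dots,A_j$.

To find the Jacobian, differentiate $\CL=(S-u)\CL'$, where $u=w_n$:
$$
\dot\CL_i=\dot\CL'_{i+1}-u_i\dot\CL'_i-\dot u_i\CL'_i .
$$
The variable $\dot u_i$ moves $\dot\CL_i$ along the monic form $\CL'_i$. Taking the quotient by these directions amounts to restricting all forms to $\ker\CL'$. There we use the coordinates $y(i),\dots,y(i+n-2)$ for the $i$-th form. The remaining map is $(f_i)\mapsto(f_{i+1}T_i-u_if_i)$, with $i$ taken modulo $m$, where $T_i$ are the one-step transfer matrices of $\CL'$. Its determinant is $\pm\det(g'-A_n)$. By induction the Jacobian of $w\mapsto\CL(w)$ is $\pm\Delta$. This gives (\ref{jac}) and openness. The arrays with a given ordering form a convex set in the coordinates $\log w_{ij}$, which gives connectedness. $\Box$

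\subsection{Raising the order}

Let $n\ge2$, and let $\CL'\in\CP^\circ_{n-1}$ have monodromy eigenvalues $A'_1>\dots>A'_{n-1}$. By Lemma \ref{basic}, for each $j$ we can write
$$
\CL'=(S-\tilde w^{(j)})\,\CL^{(j)},\qquad \tilde w_i^{(j)}>0,\qquad \prod_{i=0}^{m-1}\tilde w^{(j)}_i=A'_j .
$$
The form $\phi_j=\CL^{(j)}_0$ involves $y(0),\dots,y(n-2)$. It is the left eigenvector of $g'$ with eigenvalue $A'_j$ and $\phi_j(v')=1$.

Given $u\in\RR_{>0}^m$ and $r\in\RR_{\ge0}^{n-1}$, define $\CL\in\mathcal D_n$ by
\begin{equation}\label{raise}
\begin{aligned}
\CL_i&=\CL'_{i+1}-u_i\CL'_i\qquad(0\le i<m-1),\\
\CL_{m-1}&=\CL'_m-u_{m-1}\CL'_{m-1}-\sum_{j=1}^{n-1}r_j\CL^{(j)}_m .
\end{aligned}
\end{equation}
Thus $\CL$ differs from $(S-u)\CL'$ in one row per period. The correction involves only $y(m),\dots,y(m+n-2)$. Therefore, if $\CL'=\CL(w')$,
\begin{equation}\label{inv}
[\CL]=[S-u]\,[\CL'],\qquad \ell_{i0}=-u_i\ell'_{i0},\qquad -\sum_i\ell_{i,n-1}=|w'|+|u|+|r|.
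\end{equation}

\begin{prop}\label{cv}
The map $(\CL',u,r)\mapsto(\CL,A')$ is a diffeomorphism from $\Omega=\CP^\circ_{n-1}\times\RR_{>0}^m\times\RR_{>0}^{n-1}$ onto
$$
\widetilde\Omega=\{(\CL,A'):\ \CL\in\CP_n^\circ,\ \ A_1>A'_1>A_2>\dots>A'_{n-1}>A_n\}.
$$
With $U=\prod_iu_i$, one has
\begin{equation}\label{three}
\Pi=U\Pi',\qquad \frac{\Res}{D}=\frac{(\Delta')^2\,\Pi'}{D'}\prod_jr_j,\qquad
\frac{d\CL\,dA'}{\Res}=\frac{d\CL'\,du}{(\Delta')^2}\prod_j\frac{dr_j}{r_j}.
\end{equation}
\end{prop}

\noindent{\it Proof}. {\it The monodromy.} Put $\xi=\CL'_0$ and use $\phi_1,\dots,\phi_{n-1},\xi$ as coordinates on $\ker\CL$. In them $v=(0,\dots,0,1)$.

If $\CL y=0$, then $\CL'_iy=u_0\cdots u_{i-1}\,\xi(y)$ for $0\le i<m$. This is a first order inhomogeneous equation for $\CL^{(j)}y$. Solving it, and then using the last row of (\ref{raise}), we get
\begin{equation}\label{mon}
\phi_j(gy)=A'_j\phi_j(y)+\eta_j\xi(y),\qquad \xi(gy)=U\xi(y)+\sum_jr_j\phi_j(gy),
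\end{equation}
where
\begin{equation}\label{eta}
\eta_j=\sum_{i=0}^{m-1}u_0\cdots u_{i-1}\;\tilde w^{(j)}_{i+1}\cdots\tilde w^{(j)}_{m-1}>0 .
\end{equation}
It follows that
\begin{equation}\label{char}
\frac{\det(t-g)}{\prod_j(t-A'_j)}=\frac1{\xi\big((t-g)^{-1}v\big)}=t-U-\sum_j\frac{t\,r_j\eta_j}{t-A'_j}.
\end{equation}
On $\Omega$ the right hand side has a pole at each $A_j'$, increases between the poles, and is negative at $t=0$. So the eigenvalues of $g$ are positive and strictly interlace with $A'$. Evaluating $\det(t-g)$ at $t=0$ and at $t=A'_j$ gives
\begin{equation}\label{res}
\Pi=U\Pi',\qquad \Res=(\Delta')^2\,\Pi'\prod_jr_j\eta_j .
\end{equation}

Let $d=|\det(\phi_1,\dots,\phi_{n-1})|$. Since $\phi_j(v')=1$, we have $dD'=\Delta'$. By (\ref{mon}), column operations turn the Krylov matrix of $g$ into the matrix with columns $v$ and $((A'_j)^l\eta_j)_j$, $0\le l\le n-2$. Hence $dD=\Delta'\prod\eta_j$, and
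\begin{equation}\label{Drec}
D=D'\prod_j\eta_j>0 .
\end{equation}
Together with (\ref{res}) this proves the first two relations in (\ref{three}).

{\it The Jacobian.} Put $R=\sum r_j\phi_j$, so that $dR=\Delta'\,dr/D'$ for fixed $\CL'$. The map
$$
(\CL'_0;\ u_0,\CL'_1;\ \dots;\ u_{m-2},\CL'_{m-1};\ u_{m-1},R)\longmapsto(\xi;\ \CL_0;\ \dots;\ \CL_{m-1})
$$
is block triangular. It is injective: $u_i$ is recovered from $\ell_{i0}=-u_i\ell'_{i0}$, and then $\CL'_{i+1}$, or $R$ at the last step, from (\ref{raise}). After the identity block, the diagonal blocks have determinants $\pm\ell'_{i0}$. Thus $d\CL\,d\xi=\Pi'\,d\CL'\,du\,dR$.

Now fix $\CL$. On the hyperplane $\xi(v)=1$, the affine map $\xi\mapsto(\xi(g^lv))_{l=1}^{n-1}$ has Jacobian $\pm D$. By (\ref{char}), these numbers are related to the coefficients of $\prod(t-A'_j)$ by a unitriangular substitution. So $A'$ determines $\xi$, and $D\,d\xi=\Delta'\,dA'$. Altogether our map is an injective local diffeomorphism, and
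$$
d\CL\,dA'=\Pi'\prod_j\eta_j\;d\CL'\,du\,dr .
$$
Division by $\Res$ gives the third relation in (\ref{three}).

{\it The image.} Consider the points of $\Omega$ at which $\CL\in\CP_n$. They form a closed set by Lemma \ref{basic} i). This set is also open, because the spectrum of $g$ is simple and $\CP^\circ_n$ is open. It is not empty: take $U$ different from all $A'_j$ and $r$ small. As $\Omega$ is connected, the image is an open subset of $\widetilde\Omega$.

Suppose that the images of a sequence in $\Omega$ converge in $\widetilde\Omega$. By the last relation in (\ref{inv}), the arrays $w',u,r$ are bounded, so we may assume that they converge. By the second relation, the limits of $w'$ and $u$ are positive. The limits of the $A'_j$ are distinct. Since $\Res$ has a non-zero limit, (\ref{res}) shows that the limit of $r$ is positive. So the image is closed in the connected set $\widetilde\Omega$, and hence equals it. $\Box$

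The derivation of (\ref{Drec}) is also valid at $r=0$, where $\CL=(S-u)\CL'$. Induction and continuity give the following formula, which has the form of the geometric energy function of \cite{LP}.

\begin{cor}\label{energy}
For every positive array $w$,
$$
D=\prod_{1\le j<l\le n}\eta_{jl},\qquad
\eta_{jl}=\sum_{i=0}^{m-1}w_{0l}\cdots w_{i-1,l}\;\tilde w^{(j,l)}_{i+1}\cdots\tilde w^{(j,l)}_{m-1}.
$$
Here $\tilde w^{(j,l)}$ is the column obtained by moving $w_j$ to position $l-1$ with the transformations of Lemma \ref{basic} ii), so that $\tilde w^{(l-1,l)}=w_{l-1}$. In particular $D$ is positive and subtraction-free.
\end{cor}

\section{Proof of the charge formula}

\subsection{An integral over arrays}

\begin{te}\label{array}
Let $m,n\ge1$, $k>0$ and $\la\in\RR^n$. For any measurable function $f\ge0$ of an $m\times m$ matrix,
\begin{equation}\label{arr}
\int f([\CL(w)])\,e^{-|w|}\Big(\frac{\delta(\log A)}{\ch}\Big)^kF^k_\la(\log A)\,\frac{dw}w
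=C_k\int f([\CL(w)])\,e^{-|w|}\prod_jA_j^{\la_j}\,\frac{dw}w .
\end{equation}
\end{te}

\noindent{\it Proof}. For $n=1$ there is nothing to prove. Denote the left hand side by $I_n(f)$. Its integrand depends only on $\CL(w)$, so by (\ref{jac})
$$
I_n(f)=n!\int_{\CP_n^\circ}f([\CL])\,e^{-|w|}\,\frac{\Delta^{2k-1}}{D^k\,\Pi^{1+k(n-1)/2}}\,F^k_\la(\log A)\,d\CL .
$$
Substituting (\ref{rec}) we obtain
$$
I_n(f)=\frac{n!\,\Gamma(nk)}{\Gamma(k)^n}\int_{\widetilde\Omega}f([\CL])\,e^{-|w|}\,
\frac{\Pi^{\la_n-1}\Delta'}{(\Pi')^{\la_n+kn/2}}\,F^k_{\la'}(\log A')\Big(\frac{\Res}{D}\Big)^k\frac{d\CL\,dA'}{\Res}.
$$
By Proposition \ref{cv} and (\ref{inv}), the last integral equals
$$
\int_\Omega f([S-u][\CL'])\,e^{-|w'|}\frac{(\Delta')^{2k-1}F^k_{\la'}(\log A')}{(D')^k(\Pi')^{1+k(n-2)/2}}\,d\CL'
\cdot e^{-|u|}U^{\la_n}\frac{du}{U}\cdot\prod_je^{-r_j}r_j^{k-1}dr_j .
$$
The integration over $r$ gives $\Gamma(k)^{n-1}$. Therefore
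$$
I_n(f)=\frac{\Gamma(1+nk)}{\Gamma(1+k)}\int I_{n-1}\big(f([S-u]\,\cdot\,)\big)\,e^{-|u|}\,U^{\la_n}\,\frac{du}U ,
$$
and the theorem follows by induction, with $u$ as the last column. $\Box$

For $f=\prod_i|\ell_{i0}|^{\gamma_i}$ with $\gamma_i+\la_j>0$, the right hand side of (\ref{arr}) is $C_k\prod_{i,j}\Gamma(\gamma_i+\la_j)$. When $m=1$ we have $D=1$, and this is the Laguerre case of Kadell's integral \cite{Kad}. When in addition $k=1/2$, it computes the eigenvalue of the Gaussian Baxter operator of \cite{GLO}.

\subsection{From arrays to patterns}

From now on $m=n$. Consider the upper triangular matrices
$$
H=\prod_{i=0}^{n-1}\big(\mathrm{diag}(w_{i1},\dots,w_{in})-N\big)^{-1},\qquad
\widehat H=\prod_{j=1}^{n}\big(\mathrm{diag}(w_{0j},\dots,w_{n-1,j})-N\big)^{-1},
$$
with the index increasing from left to right. Their minors are the generating functions of non-intersecting lattice paths with weights $1/w_{ij}$. The geometric RSK correspondence, applied to the matrix $(1/w_{ij})$, is the map $w\mapsto(z,\hat z)$ defined by $H=H(z)$ and $\widehat H=H(\hat z)$.

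We use the following facts from \cite[Section 3]{OSZ}, in particular Theorems 3.1 and 3.2 there. The map is a bijection onto the pairs of patterns with a common shape $x$. It is subtraction-free in both directions in the variables $w,e^z,e^{\hat z}$. It satisfies
\begin{equation}\label{rsk1}
\frac{dw}w=dz\,d\hat z\,dx,\qquad \wt(z)_j=-\log A_j,\qquad \wt(\hat z)_{i+1}=-\log\prod_jw_{ij},
\end{equation}
\begin{equation}\label{rsk2}
\sum_{i+j=n}w_{ij}=e^{-x_n},\qquad \sigma:=\sum_{i+j\ne n}w_{ij}=\CE(z)+\CE(\hat z).
\end{equation}

Let $J=\mathrm{diag}(1,-1,1,\dots)$. Then $H^{-1}=JE_{n-1}\cdots E_0J$, so by (\ref{conj}) and (\ref{bidiag}) the function $\ch$ of the array equals $\ch(z)$. Also $\widehat H^{-1}=(-1)^n[\CL(w)]$, so $\hat z$ is a function of $[\CL(w)]$.

\noindent{\it Proof of Theorem \ref{main}}. Fix $\hat z$ as a linear function of $x$. Corollary \ref{energy} then shows that $\ch(z)$ is a positive subtraction-free expression in exponentials of linear forms in $z$. Hence $\ch(z)^{-1}\le Ce^{C\|z\|}$.

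Every entry $z_{ij}$ is joined to the shape, in both directions, by chains of terms of $\CE$. So for $n\ge2$ and $x$ in a compact set, $\CE(z)\ge\varepsilon e^{\varepsilon\|z\|}$ for some $\varepsilon>0$. These two bounds give the positivity, continuity and decay of $\CK_k$. They also show that
$$
G_\la(x)=\int e^{-\CE(z)}\Big(\frac{\delta(\wt z)}{\ch(z)}\Big)^kF^k_\la(\wt z)\,dz=\int_{|a|=|x|}\CK_k(x,a)F_\la^k(a)\delta(a)^k\,da
$$
is continuous in $x$ and entire in $\la$.

Let $\la$ be real. Apply Theorem \ref{array} to $-\la$ and to a continuous compactly supported function $f\ge0$ of $\hat z$. By (\ref{rsk1}) and (\ref{rsk2}),
$$
\int f(\hat z)\,e^{-\CE(\hat z)-e^{-x_n}}\big(G_\la(x)-C_k\psi_\la(x)\big)\,d\hat z\,dx=0 .
$$
Hence $G_\la=C_k\psi_\la$, first for real $\la$ and then for all $\la$.

Finally, the transformations of Lemma \ref{basic} ii) permute the $A_j$. They preserve $\CL(w)$, hence $\hat z$, $|w|$ and $\ch$, and by (\ref{jac}) they preserve $dw/w$. The same argument with test functions of $(\hat z,\wt z)$ shows that $\CK_k(x,a)$ is symmetric in $a$. $\Box$

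\section{Dual formula and universal Baxter operators}

\subsection{The dual formula}

In the rest of the paper $n\ge2$. Define the Sutherland wave function by
$$
\Psi^k_\la(a)=\Gamma_k(\la)\,F^k_\la(a).
$$
Up to an elementary factor, $\Gamma_k(\la)$ is the adjoint $L$-factor. The next theorem corresponds to the fact that Kostka--Foulkes polynomials are also the graded multiplicities in sections of line bundles on the cotangent bundle of the flag variety \cite{Br}.

\begin{te}\label{dual}
There is a constant $B_k>0$, depending only on $n$ and $k$, such that for all $a\in\RR^n$ and $\la\in\imath\RR^n$
\begin{equation}\label{dualf}
\int_{|x|=|a|}\CK_k(x,a)\,\psi_\la(x)\,dx=B_k\,\Psi^k_\la(a).
\end{equation}
The integral converges absolutely.
\end{te}

We first rewrite the left hand side. On the arrays with $A_j=e^{-a_j}$, the entries with $i+j\ne n$ serve as coordinates. Let $\rho^k_a$ be the image under $w\mapsto\CL(w)$ of the measure
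$$
\ch^{-k}\,e^{-\sigma}\prod_{i+j\ne n}\frac{dw_{ij}}{w_{ij}}
$$
on these arrays. Put $\chi_\la(\CL)=\prod_i|\ell_{i0}|^{-\la_{i+1}}$. By (\ref{rsk1}) and (\ref{rsk2}),
\begin{equation}\label{rho}
\int_{|x|=|a|}\CK_k(x,a)\,\psi_\la(x)\,dx=\int\chi_\la\,d\rho^k_a .
\end{equation}

\begin{lem}\label{finite}
The measure $\rho^k_a$ is finite and depends weakly continuously on $a$.
\end{lem}

\noindent{\it Proof}. Let $a$ vary in a compact set. Put $p_j=\prod_{i<n-j}w_{ij}$ and $q_j=\prod_{i>n-j}w_{ij}$, so that $q_1=p_n=1$. In Corollary \ref{energy}, keep only the term with $i=n-1$, $i=n-l+1$ or $i=n-l$. This gives
$$
\eta_{jl}\ge\frac{A_l}{\sigma},\qquad \eta_{l-1,l}\ge A_l\frac{q_{l-1}}{q_l},\qquad \eta_{l-1,l}\ge A_{l-1}\frac{p_l}{p_{l-1}} .
$$
Fix $j_0$. Use the first bound when $j<l-1$, the second when $l\le j_0$, and the third when $l>j_0$. The products telescope, and we get $D^{-1}\le C\sigma^{\binom{n-1}2}p_{j_0}q_{j_0}$. Taking the geometric mean over $j_0$, we obtain
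$$
\ch^{-k}\le C\,\sigma^{k\binom{n-1}2}\prod_{i+j\ne n}w_{ij}^{k/n}.
$$
Both assertions follow by dominated convergence. $\Box$

\noindent{\it Proof of Theorem \ref{dual}}. Adding the same constant to all $x_i$ and $a_i$ does not change $\CK_k$, so we may take $a\in\fa$ and $\la\in\imath\fa$.

By (\ref{giv}), $\psi_\la(x)$ is a Schwartz function of $\la\in\imath\fa$. The density $\Gamma_k/\Gamma_0$ has polynomial growth. We can therefore invert (\ref{charge}) pointwise:
$$
\CK_k(x,a)=C\int_{\imath\fa}\psi_\la(x)\,\Psi^k_{-\la}(a)\,\frac{d\la}{\Gamma_0(\la)},\qquad C>0 .
$$
By Stirling's formula, $\Psi^k_\la(a)$ lies in $L^2(d\la/\Gamma_0)$. So $\CK_k(\cdot,a)$ is a positive multiple of its inverse Whittaker transform. By (\ref{rho}) and Lemma \ref{finite}, the left hand side of (\ref{dualf}) converges absolutely and is continuous in $\la$. It therefore agrees with the transform in the $L^2$ sense, and (\ref{dualf}) follows. $\Box$

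\subsection{Baxter operators}

We normalize the spherical transform by $\widehat\phi(\la)=C_k^{-1}\int\phi(a)F^k_\la(a)\delta(a)^k\,da$. For $k=1/2,1,2$ a symmetric function $\phi$ is a biinvariant function on the group, and $\widehat\phi$ gives its eigenvalues for a suitable Haar measure. Following \cite{GLO}, we call $\phi$ a universal Baxter operator if $\widehat\phi$ is a local $L$-factor. We omit the powers of $\pi$. In i) and ii) below the variable of the $L$-factor is absorbed into $\la$.

\begin{cor}\label{baxter}
For every $k>0$ the following positive functions have the stated spherical transforms.

i) (Rankin--Selberg.) The function
$$
\phi(a,b)=\int_{|x|=|a|}e^{-e^{x_1}}\,\CK_k(x,a)\,\CK_k(x,b)\,dx
$$
on the set $|a|=|b|$ has the transform $\prod_{i,j}\Gamma(\la_i+\nu_j)$ in the two groups of variables, for $\mathrm{Re}(\la_i+\nu_j)>0$.

ii) (Bump--Friedberg.) The function
$$
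\phi(a)=\int_{|x|=|a|}e^{-e^{x_1}}\,\CK_k(x,a)\,dx
$$
on $\RR^n$ has the transform $\prod_i\Gamma(\la_i)\prod_{i<j}\Gamma(\la_i+\la_j)$, for $\mathrm{Re}\,\la_i>0$.

iii) (Adjoint.) For $s>0$ and $b\in\fa$, the function
$$
\phi(a)=B_s^{-1}\int_\fa\CK_k(x,a)\,\CK_s(x,b)\,dx
$$
on $\fa$ has the transform $\Gamma_s(\la)F^s_\la(b)$, for $\la\in\imath\fa$.
\end{cor}

\noindent{\it Proof}. Integrate first over $a$ (and over $b$ in i)) using Theorem \ref{main}. This is legitimate by positivity when $\la,\nu$ are replaced by their real parts, and hence in general. In iii) it remains to apply Theorem \ref{dual}. In i) and ii) it remains to apply Stade's identities (\cite{St1}, \cite{St2}; see \cite[Sections 3 and 5]{OSZ} for this form):
$$
\int_{\RR^n}e^{-e^{x_1}}\psi_\la\psi_\nu\,dx=\prod_{i,j}\Gamma(\la_i+\nu_j),\qquad
\int_{\RR^n}e^{-e^{x_1}}\psi_\la\,dx=\prod_i\Gamma(\la_i)\prod_{i<j}\Gamma(\la_i+\la_j).\quad\Box
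$$

At $b=0$, part iii) is the universal Baxter operator of the adjoint representation. For variable $b$ it is a positive kernel that carries the wave functions at coupling $k$ to those at coupling $s$, with no relation required between $k$ and $s$.

\section{Product formula}

\begin{te}\label{product}
Let $k_1,k_2>0$ and $a,b\in\RR^n$. There is a positive measure $\mu_{a,b}$ on $\RR^n$ such that for all $\la\in\imath\RR^n$
\begin{equation}\label{prod}
\Psi^{k_1}_\la(a)\,\Psi^{k_2}_\la(b)=\int\Psi^{k_1+k_2}_\la(c)\,\mu_{a,b}(dc).
\end{equation}
The integral converges absolutely.
\end{te}

The proof interprets (\ref{rho}) as the integral of a character of a group.

\subsection{A group law on difference operators}

Let $\mathcal G\subset\mathcal D_n$ be defined by $(-1)^n\ell_{i0}>0$. Since $m=n$, the equations $\CL_0y=\dots=\CL_{n-1}y=0$ can be written as
$$
M_-\big(y(n),\dots,y(2n-1)\big)^t=\epsilon\,M_+\big(y(0),\dots,y(n-1)\big)^t,\qquad \epsilon=(-1)^{n-1}.
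$$
Here $M_-$ is lower unitriangular, and $M_+=(-1)^n[\CL]$ is upper triangular with positive diagonal. This identifies $\mathcal G$ with the set of all such pairs. We make it a group by multiplying pairs componentwise, and denote the product by $\circ$.

The monodromy $g=\epsilon M_-^{-1}M_+$ identifies $\mathcal G$ with an open subset $\mathcal O$ of $GL(n,\RR)$. For $\CL\in\CP_n$ the matrix $JM_-J$ has non-negative entries, and $\sigma$ is the sum of its entries just below the diagonal. Thus $e^{-\sigma}$, $\Pi=\det M_+$ and $\chi_\la$ extend to characters of $\mathcal G$.

In this section superscripts $1,2$ label two operators. If $\CL=\CL^2\circ\CL^1$, then
\begin{equation}\label{hh}
g=\epsilon\,h_2h_1,\qquad h_1=g^1,\qquad h_2=(M_-^1)^{-1}g^2M^1_- .
\end{equation}
By (\ref{conj}), $\ch(h_i)=\ch(g^i)$. The map $(\CL^1,\CL^2)\mapsto(h_1,h_2)$ is an open embedding. Let $\CZ$ be the image of $\CP_n^\circ\times\CP_n^\circ$.

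\begin{lem}\label{stable}
Let $(h_1,h_2)\in\CZ$ and $g=\epsilon h_2h_1$. Let $s_t$ be a path in $GL(n,\RR)$ with $s_0=1$ and $s_tgs_t^{-1}\in\mathcal O$ for all $t$. Then $(s_th_1s_t^{-1},s_th_2s_t^{-1})\in\CZ$ for all $t$.
\end{lem}

\noindent{\it Proof}. The set of such $t$ is open. Take a convergent sequence in it. The matrices $M_-=M_-^2M_-^1$ converge. The matrices $JM^i_-J$ are non-negative with unit diagonal, so their entries are bounded by those of $JM_-J$. We may therefore assume that $M^1_-$ and $M^2_-$ converge. By (\ref{hh}), $g^1$ and $g^2$ converge to invertible matrices, and so do $M^i_+=\epsilon M^i_-g^i$. The limiting operators lie in $\CP_n$ by Lemma \ref{basic} i). Their spectra have not changed, so they lie in $\CP_n^\circ$. Hence the set is also closed. $\Box$

\begin{lem}\label{semigroup}
One has $\CP_n^\circ\circ\CP_n^\circ\subset\CP_n^\circ$.
\end{lem}

\noindent{\it Proof}. We first show that a product lying in $\CP_n$ lies in $\CP^\circ_n$. By Corollary \ref{energy}, $v$ is cyclic for $g$. If $g$ had a multiple eigenvalue, $\RR[g]$ would contain an element $\nu$ with $\nu^2=0$ and $\nu v\ne0$. Apply Lemma \ref{stable} to $s_t=1-t\nu$. It shows that $v+t\nu v$ is cyclic for $h_1$ for every real $t$. But $h_1$ has a real eigenbasis, and no coordinate of a cyclic vector in this basis vanishes. This forces $\nu v=0$, a contradiction.

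So the pairs whose product lies in $\CP_n^\circ$ form an open and closed subset of the connected set $\CP_n^\circ\times\CP_n^\circ$. It remains to find one such pair.

For $n=2$ the operator $S^2-\tau S+1$ has $M_-=\left(\begin{smallmatrix}1&0\\-\tau&1\end{smallmatrix}\right)$ and $M_+=M_-^t$. Let $\CL^\tau\in\mathcal G$ be given by the $(n-1)$-st symmetric powers of these matrices, acting on the monomials $f_0^{n-1-l}f_1^l$. Then $\CL^\tau\circ\CL^\tau=\CL^{2\tau}$. It suffices to show that $\CL^\tau\in\CP_n^\circ$ when $\tau=q+q^{-1}$ with $q>1$.

For every $\zeta$, the sequence $f(i)=q^{-i}(1+q^{2i}\zeta)$ is annihilated by $S^2-\tau S+1$. Hence
$$
y(np+l)=f(2p)^{n-1-l}f(2p+1)^l,\qquad p\in\mathbb Z,\quad 0\le l<n,
$$
is annihilated by $\CL^\tau$. The coefficients $y_j$ of $\zeta^j$, $0\le j<n$, are eigenvectors of the monodromy with the distinct positive eigenvalues $q^{4j-2(n-1)}$. Put $W_r(i)=\det\big(y_j(i+l)\big)_{0\le l,j<r}$ and $W_0=1$. If all $W_r(i)$ with $r\le n$ are positive, then the usual factorization along the flag of solutions gives $\CL^\tau=\CL(w)$ with the positive periodic array
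$$
w_{ij}=\frac{W_j(i+1)\,W_{j-1}(i)}{W_j(i)\,W_{j-1}(i+1)} .
$$

Up to positive factors, the $p$-th period of $y$ consists of the polynomials $(1+t\zeta)^{n-1-l}(1+t'\zeta)^l$, where $t=q^{4p}<t'=q^{4p+2}$. They form a geometric progression. So for $r$ consecutive rows inside one period, $W_r$ is a positive multiple of $(t'-t)^{\binom r2}$.

Otherwise the rows consist of the last $\alpha$ polynomials of one period and the first $\beta$ of the next. The first group spans the same space as $\partial_s^l(1+s\zeta)^{n-1}$, $l<\alpha$, at $s=t'$. The second group spans the same space as these derivatives with $l<\beta$ at $s=t''=q^{4p+4}$. Both changes of basis have positive determinant, as one sees by comparing the first $\alpha$, respectively $\beta$, coefficients and using the previous case. So $W_r$ is a positive multiple of a confluent Vandermonde determinant, that is, of $(t''-t')^{\alpha\beta}$. $\Box$

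\subsection{Convolution of the measures $\rho^k_a$}

{\it Proof of Theorem \ref{product}}. Put $k=k_1+k_2$. By symmetry we may take $a,b$ in the closed chamber $\mathfrak c=\{a_1\le\dots\le a_n\}$. For $\CL\in\CP_n$ let $c(\CL)\in\mathfrak c$ be the ordered vector $-\log A$. For a function $\varphi\ge0$ on $\mathfrak c$, formula (\ref{jac}) gives
\begin{equation}\label{mix}
\rho^k[\varphi]:=\int_{\mathfrak c}\varphi(c)\,\rho^k_c\,dc=\varphi(c(\CL))\,\ch^{-k}e^{-\sigma}\frac{d\CL}{\Delta\,\Pi}\qquad\text{on }\CP_n^\circ .
\end{equation}

The Haar measure $dg$ of $GL(n,\RR)$ restricts on $\mathcal O$ to the product of $dM_-$ and the right Haar measure in $M_+$. Hence $d\CL=\vartheta(\CL)\,dg$ for a character $\vartheta$ of $\mathcal G$. By (\ref{hh}) we have $dg^1dg^2=dh_1\,dg$. Therefore $d\CL^1d\CL^2=dh_1\,d\CL$.

Let $\varphi_1,\varphi_2\ge0$ be continuous with compact support, and regard them and $\Delta$ as class functions of the monodromy. By Lemma \ref{semigroup}, the convolution $\rho^{k_2}[\varphi_2]*\rho^{k_1}[\varphi_1]$ is concentrated on $\CP_n^\circ$. Its density with respect to $\ch^{-k}e^{-\sigma}d\CL/(\Delta\Pi)$ is
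\begin{equation}\label{kernel}
\varphi(g)=\Delta(g)\int\limits_{\substack{(h_1,h_2)\in\CZ\\ \epsilon h_2h_1=g}}
\frac{\varphi_1(h_1)\,\varphi_2(h_2)}{\Delta(h_1)\,\Delta(h_2)}\;
\frac{\ch(g)^{k_1+k_2}}{\ch(h_1)^{k_1}\,\ch(h_2)^{k_2}}\;dh_1 .
\end{equation}

We claim that $\varphi(g)$ depends only on the spectrum of $g$. The operators in $\CP_n^\circ$ with a given spectrum form a connected set, since they form an affine space in the coordinates $\log w_{ij}$. A path in this set can be written as $s_tgs_t^{-1}$ with $s_0=1$. By Corollary \ref{energy}, the vectors $s_t^{-1}v$ are cyclic for $g$. So $s_t^{-1}v=\omega_tv$ for a path $\omega_t$ of invertible elements of $\RR[g]$ starting at $1$. Replacing $s_t$ by $s_t\omega_t$, we may assume that $s_tv=v$.

By Lemma \ref{stable}, applied to the path and to its reverse, conjugation by $s_t$ identifies the domains of integration in (\ref{kernel}) for $g$ and for $s_tgs_t^{-1}$. It preserves $dh_1$ and all class functions. By (\ref{conj}) it multiplies each of $\ch(g)$, $\ch(h_1)$, $\ch(h_2)$ by $|\det s_t|$. These factors cancel because $k=k_1+k_2$, and the claim follows.

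By (\ref{mix}), the convolution $\kappa=\rho^{k_2}[\varphi_2]*\rho^{k_1}[\varphi_1]$ is therefore a mixture of the measures $\rho^k_c$. Write $\bar\rho^k_c$ for $\rho^k_c$ divided by its mass. Then
\begin{equation}\label{gibbs}
\kappa=\int\bar\rho^{\,k}_{c(\CL)}\;\kappa(d\CL).
\end{equation}

Now let $\varphi_1,\varphi_2$ tend to the point masses at $a,b$. By Lemma \ref{finite}, $\kappa$ converges weakly to $\rho^{k_2}_b*\rho^{k_1}_a$ on the closed set $\CP_n$. The same lemma shows that $\bar\rho^k_{c(\CL)}$ is weakly continuous in $\CL$, so (\ref{gibbs}) passes to the limit. Thus
$$
\rho^{k_2}_b*\rho^{k_1}_a=\int_{\mathfrak c}\rho^k_c\;\mu(dc)
$$
for a positive measure $\mu$, and both sides have finite mass. Integrate the unitary character $\chi_\la$ and apply (\ref{rho}) and Theorem \ref{dual}. This gives (\ref{prod}) with $\mu_{a,b}=B_k\,\mu/(B_{k_1}B_{k_2})$. $\Box$

Formula (\ref{kernel}) describes the kernel of the product formula explicitly, as an integral over factorizations of a matrix. The relation $k=k_1+k_2$ was used in an essential way, and the case of three equal couplings is not covered by this argument.

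\end{document}
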